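\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Some theta-characteristic loci of the expected codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for $g\ge\binom{r+2}{2}$, the locus of curves of genus $g$ carrying a theta-characteristic with $r+1$ sections has a component of codimension $\binom{r+1}{2}$, and we compute the kernel of the Petri map at its generic point. The existence of such a component was conjectured by Farkas, and proved by Benzo and again by Haburcak and Teixidor i Bigas. Our argument uses neither normal bundles nor limit linear series. We attach an elliptic curve at $r+1$ points and observe that, by the residue theorem, a deformation keeping all the sections smooths either every node or none. A dimension count does the rest.
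\end{abstract}

\maketitle

\section*{Introduction}

A theta-characteristic on a smooth complex curve is a square root of its canonical bundle. Mumford showed in \cite{M} that its sections form the intersection of two maximal isotropic subspaces of a quadratic space. From this, Harris deduced in \cite{H} that preserving $r+1$ sections imposes at most $\binom{r+1}{2}$ conditions on the curve. This number is therefore the expected codimension of the locus $T^r_g\subset\M_g$ of curves having a theta-characteristic with at least $r+1$ sections.

The first values of $r$ were studied by Teixidor i Bigas in \cite{T}. In \cite{F}, Farkas found components of the expected codimension for $r\le 11$, $r\ne 10$ and $g$ large, and conjectured that they exist whenever $g\ge\binom{r+2}{2}$. Benzo proved the conjecture in \cite{B1} and enlarged the range to $g\ge\lfloor (r^2+10r+1)/4\rfloor$ in \cite{B2}. The results of Farkas and Benzo concern the moduli space of pairs $(C,L)$. Haburcak and Teixidor i Bigas gave a new proof of the conjecture in the following form \cite[Theorems 1 and 2.1]{HT}, and applied it to find reducible Brill--Noether loci. Our purpose is to simplify the proof of this theorem; we do not revisit the applications.

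\begin{theoremintro}\label{main}
Let $r\ge0$ and $g\ge\binom{r+2}{2}$. The locus $T^r_g$ is non-empty, and one of its components has codimension $\binom{r+1}{2}$ in $\M_g$. At a generic point of this component, the Petri map of the theta-characteristic has a kernel of dimension $\binom{r+1}{2}$.
\end{theoremintro}

The proof in \cite{B1} smooths a reducible curve inside $\mathbb P^r$. It requires vanishing results for normal bundles, a monodromy argument on the nodes, and Nagaraj's description of tangent spaces by Gaussian maps \cite{N}. A second induction, from \cite{F}, then covers $g>\binom{r+2}{2}$. The proof in \cite{HT} builds a limit linear series from a filling of a square, on a chain of elliptic curves with one component of genus two. It relies on a smoothing theorem for such series and on separate techniques for ranks of multiplication maps.

We use only Cornalba's spin curves \cite{C} and Harris's bound, both of which already enter Benzo's proof through that second induction. The induction on $r$ and the reducible curve, with an elliptic component attached at $r+1$ points, are Benzo's. Comparing Harris's bound with the dimension of a boundary locus is the method of \cite[Proposition 2.4]{F}, where there is a single node. What we add is the relation \eqref{relation} among the smoothing parameters, which makes the $r+1$ nodes behave as one. It comes from integrating over the vanishing cycles, as does the global residue condition of \cite{BCGGM}. It yields the smoothing and the codimension together, for all $g\ge\binom{r+2}{2}$ at once.

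\section{Background}

\subsection{Theta-characteristics}

We work over $\mathbb C$, and neighborhoods are analytic. For a theta-characteristic $L$ on $C$, the Petri map is the multiplication map $H^0(L)\otimes H^0(L)\to H^0(K_C)$. Its kernel contains $\bigwedge^2H^0(L)$. So if $h^0(L)=r+1$, the kernel has dimension $\binom{r+1}{2}$ exactly when $\Sym^2H^0(L)\to H^0(K_C)$ is injective.

To obtain a component of $T^r_g$, and not only of the space of pairs, we must keep track of all the theta-characteristics on a curve. The next lemma serves this purpose.

\begin{lemma}\label{roots}
Suppose that every theta-characteristic on a smooth curve $C$ has at most $n$ sections. If $m\le n$ and $P_1,\dots,P_{2m}\in C$ are generic, then every square root of $K_C(P_1+\dots+P_{2m})$ has at most $n$ sections.
\end{lemma}

\begin{proof}
The square roots form a finite cover of $C^{2m}$, so by semicontinuity one choice of points suffices. Take $P_1+\dots+P_{2m}=2D$ with $D$ generic of degree $m$. The square roots are then the bundles $\theta(D)$ with $\theta$ a theta-characteristic, and
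\[h^0(\theta(D))=m+h^0(\theta(-D))=\max\{m,h^0(\theta)\}\le n.\qedhere\]
\end{proof}

\subsection{Spin curves and their deformations}\label{spin}

Let $X$ be a stable curve of genus $g$ and $N$ a set of its nodes. Let $\widetilde X$ be the normalization of $X$ at $N$. Form $\widehat X$ by joining the two preimages of each $a\in N$ with a smooth rational curve $R_a$.

\begin{defn}
A \emph{spin curve over $X$} consists of such a curve $\widehat X$, a line bundle $L$ on it of degree one on each $R_a$, and a map $\alpha\colon L^2\to\omega_{\widehat X}$ that vanishes on the $R_a$ and identifies $L^2|_{\widetilde X}$ with $\omega_{\widetilde X}$.
\end{defn}

Every square root of $\omega_{\widetilde X}$ extends to a spin curve. A section of $\mathcal O_{\mathbb P^1}(1)$ is determined by its values at two points, and these are arbitrary, so
\begin{equation}\label{sections}
H^0(\widehat X,L)=H^0(\widetilde X,L|_{\widetilde X}).
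\end{equation}
We need the following results of Cornalba \cite{C} (see also the summary in \cite[Section 2]{L}).
\begin{enumerate}
\item[(C1)] Spin curves of genus $g$ have a projective moduli space $\overline{\mathcal S}_g$, which is finite over $\overline{\M}_g$.
\item[(C2)] A spin curve has a universal deformation $(\X\to B,\LL,\alpha)$, with $B$ a neighborhood of $0\in\mathbb C^{3g-3}$, and $\overline{\mathcal S}_g$ is locally a finite quotient of $B$. To construct $\X$, take the universal deformation of $X$ and extract a square root $t_a$ of the smoothing parameter of each $a\in N$, so that the local equation at $a$ is $xy=t_a^2$. Then blow up the loci $x=y=t_a=0$.
\end{enumerate}
Thus each theta-characteristic on a smooth curve near $X$ is a small deformation of one of the finitely many spin curves over $X$. By semicontinuity, it has no more sections than that spin curve.

Let us write $\alpha$ in coordinates. The space $\X$ is smooth, and $\alpha$ vanishes only along the exceptional divisors. It vanishes there to order one, because $\omega_{\X/B}\otimes\LL^{-2}$ and the exceptional divisor containing $R_a$ both have degree $-2$ on $R_a$. Near $R_a$, the blow-up has two charts. Apart from the remaining coordinates of $B$, they have coordinates $(x,u)$ and $(y,v)$, where $t_a=xu=yv$ and $v=1/u$. In these charts the image of $\alpha$ is generated by
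\[x\,\frac{du}{u}=t_a\frac{du}{u^2}\qquad\text{and}\qquad y\,\frac{dv}{v}=t_a\frac{dv}{v^2}.\]
Hence $\alpha/t_a$ is holomorphic wherever $u\ne0,\infty$. If $P_a,Q_a\in R_a$ are the two nodes $u=0,\infty$, it restricts to an isomorphism
\begin{equation}\label{neck}
\alpha/t_a\colon\ L^2|_{R_a}\xrightarrow{\ \sim\ }K_{R_a}(2P_a+2Q_a).
\end{equation}

Harris states his bound \cite[Theorem 1.10]{H} for square roots of the dualizing sheaf. The argument of \cite{M,H} applies unchanged to spin curves, and we recall it.

\begin{lemma}[Mumford, Harris]\label{harris}
If $h^0(L)=n$, then near $0$ the set $\{b\in B: h^0(\LL_b)\ge n\}$ is defined by $\binom n2$ equations.
\end{lemma}

\begin{proof}
Let $D$ be a sum of $d$ disjoint sections of $\X\to B$ avoiding the nodes and the $R_a$. With enough of them through each component of $\widetilde X$, we have $H^0(\LL_b(-D))=H^1(\LL_b(D))=0$ for $b$ near $0$. The symmetric form $\sum_{P\in D}\Res_P\alpha(ss')$ on the $2d$-dimensional space $H^0(\LL_b(D)/\LL_b(-D))$ is non-degenerate. The $d$-dimensional subspaces $H^0(\LL_b(D))$ and $H^0(\LL_b/\LL_b(-D))$ are isotropic, the first by the residue theorem, and they meet in $H^0(\LL_b)$. Trivialize the quadratic space and the second subspace over $B$. The first subspace then gives a map from $B$ to the orthogonal Grassmannian. There, the maximal isotropic subspaces meeting a fixed one in dimension $n$ form a submanifold of codimension $\binom n2$.
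\end{proof}

\section{Construction of theta-characteristics with many sections}

Suppose that $C$ has a theta-characteristic with $r$ sections and moves in a locus of codimension $\binom r2$. By \eqref{sections}, attaching an elliptic curve with its trivial theta-characteristic produces a spin curve with $r+1$ sections. If we attach it at $k$ points, these spin curves have codimension $k+\binom r2$. For $k\le r$ this is allowed by Harris's bound, so nothing forces a smoothing. For $k=r+1$ it exceeds the bound by one, so some node can be smoothed without losing sections. We will see that the other nodes must then be smoothed with it.

\begin{theorem}\label{induction}
For $r\ge0$ and $g\ge\binom{r+2}{2}$, there is a smooth curve $C$ of genus $g$ such that:
\begin{enumerate}
\item[(a)] the largest number of sections of a theta-characteristic on $C$ is $r+1$;
\item[(b)] every component of $T^r_g$ through $[C]$ has codimension $\binom{r+1}{2}$;
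\item[(c)] $\Sym^2H^0(\theta)\to H^0(K_C)$ is injective for each theta-characteristic $\theta$ with $r+1$ sections.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=0$, odd theta-characteristics exist, so $T^0_g=\M_g$. We only need the classical fact that some curve of genus $g$ has no theta-characteristic with two sections. (This is clear for $g=1$. If two generic points of such a curve are glued, every spin curve over the result has at most one section, by \eqref{sections} and Lemma~\ref{roots}. So the nearby smooth curves of genus $g+1$ inherit the property.)

Now let $r\ge1$ and $h=g-r-1\ge\binom{r+1}{2}$. Let $C$ be a curve of genus $h$ satisfying the theorem for $r-1$, and choose generic points $P_0,\dots,P_r\in C$. By (a), no non-zero section of a theta-characteristic on $C$ vanishes at $r$ of these points. Take an elliptic curve $E$ with distinct points $Q_0,\dots,Q_r$, and glue each $P_a$ to $Q_a$. The result is a stable curve $X$ of genus $g$.

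\medskip
\noindent\emph{Step 1: the spin curves over $X$.}
Let $(\widehat X,L,\alpha)$ be one of them, and let $I$ index the nodes where no rational curve is inserted. Then $L^2|_C=K_C(\sum_{a\in I}P_a)$, so $|I|=2m$ with $m\le\frac{r+1}2\le r$, and $L|_E$ has degree $m$. If $m>0$, a section vanishing on $C$ has $2m>m$ zeros on $E$ and is therefore zero. In this case $h^0(L)\le h^0(L|_C)\le r$ by Lemma~\ref{roots}. If $m=0$, then
\[h^0(L)=h^0(L|_C)+h^0(L|_E)\le r+1.\]
Equality holds exactly when $\theta=L|_C$ has $r$ sections and $L|_E$ is trivial. By (a), this case occurs.

Fix any spin curve over $X$ with $r+1$ sections. In the base $B$ of its universal deformation, which we shrink as needed, let
\[Z=\{b\in B: h^0(\LL_b)\ge r+1\}\]
with its reduced structure. Choose a basis $s_0,\dots,s_r$ of $H^0(L)$ as follows: $s_0$ vanishes on $C$ and has no zero on $E$, while $s_1,\dots,s_r$ vanish on $E$ and restrict to a basis of $H^0(\theta)$. As $h^0(\LL_b)=r+1$ throughout $Z$, Grauert's theorem extends the $s_j$ over $Z$, giving a basis on every fiber.

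\medskip
\noindent\emph{Step 2: if one of $t_0,\dots,t_r$ vanishes at a point of $Z$, they all do.}
In the coordinates of Section~\ref{spin} near $R_a$, let $\gamma_a\subset\X_b$ be the circle $|u|=1$. Since $\alpha/t_a$ is holomorphic near these circles, the periods
\[m_{ja}=\frac1{2\pi i}\int_{\gamma_a}\frac{\alpha(s_0s_j)}{t_a},\qquad 1\le j\le r,\quad 0\le a\le r,\]
are continuous functions on $Z$. Together, $\gamma_0,\dots,\gamma_r$ form the oriented boundary of the part of $\X_b$ on the side of $C$. The differential $\alpha(s_0s_j)$ is a section of the dualizing sheaf of $\X_b$, so its residues at any node cancel. The residue theorem gives
\begin{equation}\label{relation}
\sum_{a=0}^r m_{ja}\,t_a=0\quad\text{on } Z,\qquad j=1,\dots,r.
\end{equation}

We evaluate the matrix $(m_{ja})$ at $b=0$. Let $s=\sum_{j\ge1}c_js_j$. On $R_a$, the section $s_0$ is non-zero and vanishes at $P_a$, while $s$ vanishes at $Q_a$. By \eqref{neck}, the differential $\alpha(s_0s)/t_a$ on $R_a$ has at most simple poles, at $P_a$ and $Q_a$. It therefore equals $\bigl(\sum_jc_jm_{ja}(0)\bigr)\,du/u$. If this coefficient is zero, then $s$ vanishes on $R_a$, and in particular at $P_a$. If this happens for $r$ values of $a$, then $s=0$ by the choice of the points.

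Thus every $r\times r$ minor of $(m_{ja})$ is non-zero at $0$, hence on all of $Z$. When one $t_a$ vanishes, \eqref{relation} is an invertible linear system in the others, so they vanish too.

\medskip
\noindent\emph{Step 3: the dimension count.}
Let $B_0=\{t_0=\dots=t_r=0\}$, the space of deformations $(C_b,E_b)$ of the two pointed curves. If $b\in Z\cap B_0$, then $[C_b]\in T^{r-1}_h$ by \eqref{sections}. By Step 2 and condition (b) for $C$, the set $Z\cap\{t_0=0\}=Z\cap B_0$ has codimension at least
\[(r+1)+\binom r2=\binom{r+1}{2}+1\]
in $B$. On the other hand, each component of $Z$ through $0$ has codimension at most $\binom{r+1}{2}$ by Lemma~\ref{harris}, and the equation $t_0=0$ raises its codimension by at most one. So each such component has codimension exactly $\binom{r+1}{2}$, and $t_0$ does not vanish identically on it. By Step 2, the fibers over the dense subset $Z\cap\{t_0\ne0\}$ are smooth.

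\medskip
\noindent\emph{Step 4: products of sections.}
Suppose that $\sum_{i\le j}c_{ij}s_is_j=0$ in $H^0(\widehat X,L^2)$. Restricting to $E$ gives $c_{00}=0$. Restricting to $C$ and using (c) gives $c_{ij}=0$ for $i\ge1$. What remains is $s_0s=0$, with $s=\sum_{j\ge1}c_{0j}s_j$. Then $s$ vanishes on every $R_a$, hence at every $P_a$, so $s=0$. The products $s_is_j$, $i\le j$, are thus independent sections of $L^2$, and they stay independent on nearby fibers. On a smooth fiber, $\LL_b^2$ is the canonical bundle.

\medskip
By (C1) and Step 1, any theta-characteristic with at least $r+1$ sections on a smooth curve close to $X$ has exactly $r+1$, and belongs to one of the finitely many families $Z$ just studied. The maps $B\to\overline{\M}_g$ have finite fibers. So by Step 3, $T^r_g$ meets a small neighborhood of $[X]$ in a non-empty set of pure codimension $\binom{r+1}{2}$. Every curve in this set satisfies (a) and (b), and also (c) by Step 4.
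\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a component of $T^r_g$ through the curve of Theorem~\ref{induction}. It has codimension $\binom{r+1}{2}$ by (b). As the space of pairs $(C,\theta)$ is finite over $\M_g$, the curves satisfying (a) and (c) form an open subset of $T^r_g$. Hence the generic curve of the component satisfies both, and the kernel of the Petri map is $\bigwedge^2H^0(\theta)$, of dimension $\binom{r+1}{2}$.
\end{proof}

\begin{example}
For $r=1$ and $g=3$, the curve $X$ consists of two elliptic curves meeting twice, and the smooth fibers over $Z$ are hyperelliptic. Attaching an elliptic curve to one of these at three points gives the case $r=2$, $g=6$. The smooth fibers now carry a $g^2_5$ whose image lies on no conic, so they are plane quintics.
\end{example}

\begin{remark}
Condition (c) forces $g\ge\binom{r+2}{2}$, so the range in Theorem~\ref{main} is optimal for the statement on the Petri map. Geometrically, the sections of $L$ map $C$ into a hyperplane of $\mathbb P^r$, contract $E$ to a point outside it, and send the $R_a$ to lines through that point. Step 4 says that this image lies on no quadric. The corresponding fact for $C$ together with an elliptic normal curve appears in \cite{B1}.
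\end{remark}

\end{document}
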